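# Stable States of the Recombinator Dynamics: An Exact Characterisation and Its Limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under the recombinator dynamics of Arigapudi, Edhan, Heller and Hellman, a share $r$ of new agents learn each dimension of their strategy from a separate mentor. Their main theorem describes stable states up to a gap between weak and strict inequalities. We determine how far it can be turned into an equivalence. For every $r$ we give conditions that are equivalent to exponential stability in all games, and to Lyapunov and asymptotic stability in almost all games. We settle every borderline case for evolutionarily stable states and, when $r=1$, for common-interest games. For arbitrary games no checkable equivalence exists: for every $r>0$, the stability of a pure Nash equilibrium is undecidable, even on a fixed set of types. For mixed equilibria this holds for all $r\in[0,1]$, and so also for the replicator dynamics.

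## 1 Introduction

> It is not your duty to finish the work, but neither are you free to desist from it.
> *Ethics of the Fathers*, Chapter 2

A model of social learning makes its predictions through its stable states, so one would like to recognise these states from the payoffs. This is harder when a strategy is a bundle of traits. A firm may take its pricing from one rival and its hiring policy from another. A profitable bundle can then be broken up before it spreads, and even a dominated strategy can persist.

Arigapudi, Edhan, Heller and Hellman (2022, henceforth AEHH) model such learning by the recombinator dynamics. Their main results relate stability to three conditions: negative definiteness of the *$r$-Jacobian* on the support of the state, stability against absent traits, and stability against absent types. The strict conditions are sufficient, and the weak ones are stated to be necessary.

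Two things separate this from a full characterisation. The Jacobian condition is in fact not necessary, even in its weak form (Example 1). Also, nothing is said about ties, which arise whenever a new trait earns the same payoff as the incumbents. We address both.

1. **An exact criterion.** With a weaker internal condition, the three conditions are equivalent to exponential stability in every game (Theorem 1). Outside a closed null set of games they are also equivalent to Lyapunov stability and to asymptotic stability (Theorem 2).
2. **Ties in two classes.** For every $r>0$, an evolutionarily stable state is asymptotically stable if and only if its traits are independent (Theorem 3). In common-interest games with $r=1$, the Lyapunov (asymptotically) stable states are exactly the local (strict local) maximisers of mean payoff among trait-independent states (Theorem 4). Neither result needs a regularity assumption.
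3. **Ties in general.** No algorithm decides stability from the payoff matrix, for any recombination rate (Theorem 5). For $r>0$ this is already so for pure states lying between the weak and strict conditions of AEHH. Their gap therefore cannot be closed by any checkable condition.

Section 2 reviews earlier work and Section 3 sets out the model. Section 4 gives the exact criterion, Section 5 treats borderline states, and Section 6 concludes. Complete proofs are in the Appendix.

## 2 Related Literature

The model, the $r$-Jacobian and both external conditions are due to AEHH. All comparisons are with their arXiv text. A revised version is forthcoming (Arigapudi et al., 2026), of which we have seen only the abstract. Testing a new allele by a leading eigenvalue is standard in population genetics (e.g., Eshel and Feldman, 1984), and Theorem 1 rests on standard linearisation.

For the replicator dynamics, evolutionarily stable states are asymptotically stable (Taylor and Jonker, 1978; Hofbauer, Schuster and Sigmund, 1979; Zeeman, 1980). Zeeman showed that the converse fails, and Example 1 borrows his matrix. The converse does hold in common-interest games (Hofbauer and Sigmund, 1998). Theorems 3 and 4 are counterparts of these results under recombination. Edhan, Hellman and Nehama (2021) view loci as players of a potential game when fitness is frequency independent. Our use of the Łojasiewicz inequality follows Absil and Kurdyka (2006).

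Arnold (1976) asked whether stability of an equilibrium of a polynomial vector field is decidable. Korda (2026) answered negatively for Lyapunov stability, and Shevchenko, Liu and Liu (2026) for asymptotic stability. These results do not directly give Theorem 5. Payoff matrices generate a special family of vector fields, in which we can reproduce a prescribed system only up to errors of high order. We therefore construct instances whose stability or instability survives such errors.

Within game dynamics, Avramopoulos (2015) gives coNP-hardness results for asymptotic stability under the replicator dynamics. Andrade, Frongillo and Piliouras (2023) prove that reachability is undecidable for its trajectories. Our Lemma 3 is related to the embedding of polynomial systems in Lotka–Volterra equations (Brenig, 1988) and to the realisation of Taylor polynomials on centre manifolds (Poláčik, 1991).

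## 3 Model

### 3.1 Basic Setup

Let $D$ be a finite set of dimensions, $A_d$ the finite set of traits in dimension $d$, and $A=\prod_dA_d$ the set of types. A game is a matrix $U=(u(a,b))_{a,b\in A}$ with positive entries. At a state $x\in\Delta(A)$, type $a$ earns $u_x(a)=(Ux)(a)$, and the mean payoff is $u_x=x\cdot Ux$.

For $\xi\in\mathbb R^A$, the marginal $\xi(a_d)$ is the sum of $\xi$ over the types with trait $a_d$. Put $\pi(x)(a)=\prod_dx(a_d)$. A state is *trait independent* if $x=\pi(x)$. For $S\subseteq A$, let $T_S$ be the space of vectors supported on $S$ whose entries sum to zero.

### 3.2 Recombinator Dynamics

Mentors are drawn from the distribution $p_x(a)=x(a)u_x(a)/u_x$. With recombination rate $r\in[0,1]$, the dynamics are
$$\dot x=F(x):=(1-r)p_x+r\,\pi(p_x)-x.\tag{1}$$
Taking marginals gives
$$\dot x(a_d)=p_x(a_d)-x(a_d).\tag{2}$$
Hence $\pi(p_x)=\pi(x)$ at a stationary state. If $r>0$, its support is therefore a product $S=\prod_dS_d$. For every $r$, the face $\Delta(S)$ spanned by the support is forward invariant. The field $F$ is analytic near $\Delta(A)$ in the hyperplane $\sum_ax(a)=1$.

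### 3.3 Stability

A state $x^*$ is *Lyapunov stable* if trajectories in $\Delta(A)$ that start close enough to it remain in any prescribed neighbourhood. Otherwise it is *unstable*. A Lyapunov stable state is stationary. It is *asymptotically stable* if nearby trajectories also converge to it. It is *exponentially stable* if they satisfy $|x^t-x^*|\le Ce^{-ct}|x^0-x^*|$ for some $C,c>0$. A linear map is *Hurwitz* if all its eigenvalues have negative real parts.

## 4 Characterisation of Stable States

### 4.1 The Benchmark Conditions

Fix a stationary state $x^*$ with support $S$, and put $v(a)=u_{x^*}(a)/u_{x^*}$. The $r$-payoff of $a\in S$ is $1+F(x)(a)/x(a)$. The $r$-Jacobian $J$ is the $S\times S$ matrix of derivatives of these payoffs at $x^*$.

Suppose that $r>0$ and $a_d\notin S_d$. For partners $b,b'\in S_{-d}=\prod_{d'\ne d}S_{d'}$, define
$$\pi^*(b)=\prod_{d'\ne d}x^*(b_{d'}),\qquad M^{a_d}(b,b')=\big((1-r)\mathbf 1_{b=b'}+r\pi^*(b)\big)\,v(a_d,b').$$
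Let $\rho(a_d)$ be the Perron root of this positive matrix. Its normalised Perron vector $\eta$ satisfies $\rho(a_d)=\sum_b\eta(b)v(a_d,b)$, and the eigenvector equation is AEHH's equation for the stable partner distribution. So $\rho(a_d)$ is their payoff of the invading trait, divided by $u_{x^*}$. Conditions on traits are omitted when $r=0$.

Theorem 2 of AEHH gives asymptotic stability when $w\cdot Jw<0$ for all nonzero $w\in T_S$, $\rho(a_d)<1$ for all absent traits, and $(1-r)v(a)<1$ for all absent types. Their Theorem 1 states that the weak inequalities are necessary. For the first inequality this is incorrect.

**Example 1.** Let $A=\{1,2,3\}\times\{0,1\}$. Types $(i,1)$ always earn $1$. Against $(j,0)$ or $(j,1)$, type $(i,0)$ earns the $(i,j)$ entry of
$$\begin{pmatrix}5&11&1\\2&5&10\\4&8&5\end{pmatrix}.$$
Let $x^*$ be uniform on the types $(i,0)$. On this face $\pi(p_x)=p_x$, and the linearisation has eigenvalues $(-1\pm\mathrm i\sqrt2)/17$. All absent types have $v=3/17$. By Theorem 1 below, $x^*$ is exponentially stable for every $r$. Yet $w=(2,-1,-1)$ gives $w\cdot Jw=36/17>0$. Both facts persist in an open set of games. ♦

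### 4.2 The Growth Matrix

Each row of $J$ should be weighted by the frequency of its type. Define the *growth matrix* $\Lambda$ as the restriction of $\operatorname{diag}(x^*)J$ to $T_S$. It is the derivative of $F$ along the face.

If $J$ is negative definite on $T_S$, then $\sum_{a\in S}w(a)^2/x^*(a)$ strictly decreases along nonzero solutions of $\dot w=\Lambda w$, so $\Lambda$ is Hurwitz. Example 1 shows that the converse fails.

### 4.3 Main Results

**Theorem 1.** *Let $r\in[0,1]$. A stationary state $x^*$ is exponentially stable if and only if it satisfies:*

1. *Internal stability: every eigenvalue of $\Lambda$ has real part $<0$.*
2. *External stability against traits: $\rho(a_d)<1$ for every $a_d\notin S_d$.*
3. *External stability against types: $(1-r)v(a)<1$ for every $a\notin S$.*

*A Lyapunov stable state satisfies the three conditions with weak inequalities.*

Compared with Theorem 2 of AEHH, the hypothesis is weaker and the conclusion is stronger. In almost every game nothing more is needed.

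**Theorem 2.** *Fix $A$ and $r\in[0,1]$. Outside a closed set of games of Lebesgue measure zero, there are finitely many stationary states, and for each of them the following are equivalent: Lyapunov stability, asymptotic stability, exponential stability, and conditions 1–3.*

*Sketch of proof* (see Appendix A). The linearisation is block triangular, and its blocks give the three conditions. The pairs consisting of a game and a stationary state with given support form a connected analytic manifold. One nondegenerate pair therefore forces almost all pairs to be nondegenerate.

## 5 Borderline States

### 5.1 Evolutionarily Stable States

A state $x^*$ is *evolutionarily stable* (an ESS) if it is a Nash equilibrium and $(y-x^*)\cdot U(y-x^*)<0$ for every other best reply $y\in\Delta(A)$ to $x^*$. Absent types may be best replies, so condition 2 may hold with equality.

**Theorem 3.** *Let $r\in(0,1]$ and let $x^*$ be an ESS. If $x^*$ is trait independent, it is asymptotically stable. Otherwise it is not stationary.*

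In particular, every pure ESS is asymptotically stable at every recombination rate.

*Sketch of proof* (see Appendix B). A weighted mass of the tied invaders is constant to first order. At second order its growth is bounded by the negative quadratic form in the definition of an ESS, because the correlations created by selection only lower it.

### 5.2 Common-Interest Games

**Theorem 4.** *Let $r=1$ and $U=U^\intercal$. A state is Lyapunov stable if and only if it is trait independent and is a local maximiser of $u_x$ among trait-independent states. It is asymptotically stable if and only if, in addition, this local maximum is strict.*

*Sketch of proof* (see Appendix C). The mean payoff of $\pi(x)$, less a penalty for correlation between traits, increases near any stationary state. The Łojasiewicz inequality then bounds the length of trajectories.

### 5.3 Arbitrary Games

One would like to add further tests for ties to Theorem 1 until every game is covered. This cannot be done.

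**Theorem 5.** *There are integers $n_1,n_2$ with the following property. Consider either setting:*

- *(a) $A=\{0,1\}^{n_1}$, the state $x^*$ is the pure state $(0,\dots,0)$, and $r\in(0,1]$;*
- *(b) $A$ is any type space with $|A_1|\ge n_2$, the state $x^*$ is uniform on $n_2$ types that differ only in dimension 1, and $r\in[0,1]$.*

*From any Turing machine one can compute a game on $A$ with positive integer payoffs in which $x^*$ is a stationary Nash equilibrium. For every $r$ in the stated range, $x^*$ is unstable if the machine halts, and asymptotically stable if it does not. Hence, for each such $r$, both Lyapunov and asymptotic stability are undecidable.*

In (a), all types earn the same payoff against $x^*$. Condition 1 is vacuous, condition 3 is strict, and condition 2 holds with equality. These games thus lie in the gap left by AEHH's Corollaries 1 and 2 on pure states.

By Tarski's decision procedure, Theorem 5 excludes any criterion built from finitely many polynomial inequalities with rational coefficients and quantifiers over real variables. The non-halting machines cannot be computably enumerated, so it also excludes any computable list of checkable sufficient conditions that covers all stable states.

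*Sketch of proof* (see Appendix D). We let the composition of a small group of invaders oscillate with frequencies $m_0,\dots,m_k$. The group can keep growing only if the ratios $m_j/m_0$ are close to integers that solve a given Diophantine equation. For (a), recombination supplies the polynomial terms of this system, since the frequency of a bundle is nearly the product of its trait frequencies. For (b), auxiliary strategies supply them.

## 6 Conclusion

Three spectral conditions decide stability under the recombinator dynamics in almost every game. Ties can be resolved for evolutionarily stable states, and for common-interest games at $r=1$. They cannot be resolved in general.

The integers in Theorem 5 are very large. We do not know whether stability of pure states is decidable with only two dimensions, or whether Theorem 4 has an analogue for $0<r<1$.

## References

Absil, P.-A. and K. Kurdyka (2006). On the stable equilibrium points of gradient systems. *Systems & Control Letters* 55, 573–577.

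Andrade, G. P., R. Frongillo and G. Piliouras (2023). No-regret learning in games is Turing complete. *ACM Conference on Economics and Computation*.

Arigapudi, S., O. Edhan, Y. Heller and Z. Hellman (2022). Mentors and recombinators: multi-dimensional social learning. arXiv:2205.00278.

Arigapudi, S., O. Edhan, Y. Heller and Z. Hellman (2026). Combinator dynamics: multi-dimensional evolutionary learning. *Theoretical Economics*, forthcoming.

Arnold, V. I. (1976). Dynamical systems and differential equations. In *Mathematical Developments Arising from Hilbert Problems*. AMS.

Avramopoulos, I. (2015). On the computational complexity of evolution. arXiv:1506.00095.

Brenig, L. (1988). Complete factorisation and analytic solutions of generalized Lotka–Volterra equations. *Physics Letters A* 133, 378–382.

Carr, J. (1981). *Applications of Centre Manifold Theory*. Springer.

Davis, M. (1973). Hilbert's tenth problem is unsolvable. *American Mathematical Monthly* 80, 233–269.

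Edhan, O., Z. Hellman and I. Nehama (2021). Making the most of potential: potential games and genotypic convergence. *Royal Society Open Science* 8.

Eshel, I. and M. W. Feldman (1984). Initial increase of new mutants and some continuity properties of ESS in two-locus systems. *American Naturalist* 124, 631–640.

Hofbauer, J., P. Schuster and K. Sigmund (1979). A note on evolutionary stable strategies and game dynamics. *Journal of Theoretical Biology* 81, 609–612.

Hofbauer, J. and K. Sigmund (1998). *Evolutionary Games and Population Dynamics*. Cambridge University Press.

Korda, M. (2026). Lyapunov stability of polynomial vector fields is undecidable. arXiv:2609.22058.

Łojasiewicz, S. (1965). *Ensembles semi-analytiques*. IHÉS.

Poláčik, P. (1991). Complicated dynamics in scalar semilinear parabolic equations in higher space dimension. *Journal of Differential Equations* 89, 244–271.

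Shevchenko, I. O., J. Liu and X. Liu (2026). Global asymptotic stability of homogeneous polynomial vector fields is undecidable. arXiv:2610.12434.

Taylor, P. D. and L. B. Jonker (1978). Evolutionary stable strategies and game dynamics. *Mathematical Biosciences* 40, 145–156.

Zeeman, E. C. (1980). Population dynamics from game theory. *Lecture Notes in Mathematics* 819, 471–497.

# Appendix

The letters $c,C$ denote positive constants that may change from line to line. Products of vectors without a dot are taken entrywise. Differential inequalities for Lipschitz functions hold almost everywhere.

## A Proofs of Theorems 1 and 2

Let $L=F'(x^*)$, acting on $T_A$.

**Lemma 1.** *For $r>0$, the eigenvalues of $L$, with multiplicity, are those of $\Lambda$, those of the matrices $M^{a_d}-I$, and the numbers $(1-r)v(a)-1$ for types $a$ with at least two absent traits. For $r=0$, they are those of $\Lambda$ and the numbers $v(a)-1$ for $a\notin S$.*

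*Proof.* The subspace $T_S$ is invariant, and $L=\Lambda$ there. The quotient $T_A/T_S$ has coordinates $\xi(a)$, $a\notin S$. For such $a$, the derivative of $p_x(a)$ is $v(a)\xi(a)$. This settles $r=0$.

Let $r>0$. If $a$ has at least two absent traits, then $\pi(p_x)(a)$ vanishes to second order, so
$$(L\xi)(a)=\big((1-r)v(a)-1\big)\xi(a).\tag{3}$$
If $a=(a_d,b)$ with $a_d$ absent and $b\in S_{-d}$, then
$$(L\xi)(a)=\big((1-r)v(a)-1\big)\xi(a)+r\pi^*(b)\sum_{a'\ni a_d}v(a')\xi(a').\tag{4}$$
These equations are block triangular, with the stated blocks. ∎

### A.1 Proof of Theorem 1

If $L$ is Hurwitz, then $x^*$ is exponentially stable by Lyapunov's linearisation theorem. Conversely, differentiating the exponential bound at $x^*$ gives $|e^{tL}\xi|\le Ce^{-ct}|\xi|$ for $\xi\in\Delta(A)-x^*$. These vectors span $T_A$, so $L$ is Hurwitz.

By the Perron–Frobenius theorem, the largest real part of an eigenvalue of $M^{a_d}$ is $\rho(a_d)$. Moreover, $\rho(a_d)\ge M^{a_d}(b,b)\ge(1-r)v(a_d,b)$. Lemma 1 now shows that $L$ is Hurwitz exactly when conditions 1–3 hold.

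It remains to show that a strict violation gives instability within the simplex.

1. If $\Lambda$ has an eigenvalue with positive real part, then $x^*$ is unstable in $\Delta(S)$, of which it is a relative interior point.
2. If $\rho(a_d)>1$, choose $\theta<1$ with $\theta\rho(a_d)>1$. Near $x^*$, the vector $y=(x(a_d,b))_{b\in S_{-d}}$ satisfies $\dot y\ge(\theta M^{a_d}-I)y$. If $y\ne0$, its inner product with a positive left Perron vector grows exponentially until $x$ leaves a fixed neighbourhood.
3. If $(1-r)v(a)>1$ for some $a\notin S$, then $\dot x(a)\ge c\,x(a)$ near $x^*$. ∎

### A.2 Proof of Theorem 2

Call $(x,U)$ *degenerate* if $x$ is stationary and $L$ has an eigenvalue with zero real part. Degenerate pairs form a closed set. Since $\Delta(A)$ is compact, so do the games that occur in them. In any other game the stationary states are isolated, hence finite in number, and Theorem 1 gives the equivalences. We show that the exceptional games form a null set.

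Fix a support $S$, which is a product if $r>0$. Let $\mathcal M$ consist of the pairs $(x,U)$ with $\operatorname{supp}x=S$, $\lambda:=u_x>0$ and $F(x)=0$. Here we allow any real matrix $U$.

For $r<1$, equations (1) and (2) show that $\mathcal M$ is described by
$$(1-r)x(a)(Ux)(a)=\lambda\big(x(a)-r\pi(x)(a)\big),\qquad a\in S.$$
(Conversely, summing these equations gives $u_x=\lambda$, and taking marginals gives $\pi(p_x)=\pi(x)$.) For $r=1$, it is described by $x=\pi(x)$ and
$$\sum_{a\ni a_d}x(a)(Ux)(a)=\lambda x(a_d),\qquad d\in D,\ a_d\in S_d.$$

In the two cases, $(x,\lambda)$ ranges over a connected analytic manifold of dimension $|S|$ and $1+\sum_d(|S_d|-1)$ respectively. The equations form a consistent linear system in $U$ whose rank equals that dimension. So $\mathcal M$ is an affine bundle over a connected base, and is a connected analytic manifold of dimension $|A|^2$.

The analytic function $\det(L\otimes I+I\otimes L)$ vanishes at every degenerate pair. It does not vanish identically. To see this, let $x$ be uniform on $S$, with $u(a,b)=3-\mathbf 1_{a=b}$ for $a\in S$ and $u(a,b)=1$ otherwise. Then $v<1$ off $S$, so each $M^{a_d}$ has column sums below $1$. Also
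$$\Lambda=\Big(1-\frac1{3|S|-1}\Big)\big((1-r)I+r\pi'(x)\big)-I,$$
where $\pi'(x)$ is a projection when $r>0$. Hence $L$ is Hurwitz.

The degenerate pairs are therefore null in $\mathcal M$. Their image under the smooth map $(x,U)\mapsto U$, between manifolds of equal dimension, is null. There are finitely many supports. ∎

## B Proof of Theorem 3

At a Nash equilibrium $p_{x^*}=x^*$, so $F(x^*)=r(\pi(x^*)-x^*)$. This proves the second statement.

Suppose that $x^*=\pi(x^*)$, and scale payoffs so that $u_{x^*}=1$. Then $v\le1$, with equality on $S$. Let $\kappa_\xi(a)$ be the derivative of $u_x(a)/u_x$ at $x^*$ in direction $\xi\in T_A$. Let $\Pi=\pi'(x^*)$. This map depends only on marginals and preserves them, and
$$(\Pi\xi)(a)=x^*(a)\sum_d\frac{\xi(a_d)}{x^*(a_d)}\qquad(a\in S).\tag{5}$$
If $\xi$ is supported on best replies, then
$$\xi\cdot\kappa_\xi=\xi\cdot U\xi,\qquad L\xi=\big((1-r)I+r\Pi\big)(\xi+x^*\kappa_\xi)-\xi.\tag{6}$$

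*Step 1: $\Lambda$ is Hurwitz.* Give $T_S$ the inner product $\langle\xi,\xi'\rangle=\sum_S\xi\xi'/x^*$. By (5), $\Pi$ is an orthogonal projection. The operator $K\xi=x^*\kappa_\xi$ satisfies $\langle\xi,K\xi\rangle=\xi\cdot U\xi<0$ for $\xi\ne0$. By (6),
$$(I-r\Pi)\Lambda=(1-r)K-r(I-\Pi).$$
For $r<1$, the form $\langle\xi,(I-r\Pi)\xi\rangle$ is thus a strict Lyapunov function for $\Lambda$. For $r=1$, the map $\Lambda$ acts on the range of $\Pi$ as the negative definite operator $\Pi K$, and on the quotient as $-I$.

*Step 2: the neutral directions.* Call an absent trait $i$, in dimension $d$, *tied* if $v(i,b)=1$ for all $b\in S_{-d}$. The column sums of $M^i$ are the numbers $v(i,b)$. Hence $\rho(i)=1$ for tied traits, with Perron vector $\pi^*$, and $\rho(i)<1$ for the other absent traits. By Lemma 1, the multiplicity of the eigenvalue $0$ of $L$ is the number of tied traits. All other eigenvalues have negative real parts.

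For tied $i$ define
$$\ell_i(\xi)=\sum_{a\ni i}\omega(a)\xi(a),\qquad\omega(a)=\frac{r\,v(a)}{1-(1-r)v(a)}\in(0,1].$$
Since $\omega(i,b)=1$ for $b\in S_{-d}$, equations (3) and (4) give $\ell_i\circ L=0$. The $\ell_i$ are linearly independent. Therefore $T_A=\ker L\oplus E$, where $E=\bigcap_i\ker\ell_i$ and $L$ is Hurwitz on $E$.

For a state $x$, write $\xi=x-x^*=\xi^0+\xi^E$ accordingly. By (3) and (4), the only entries of $\xi^0$ off $S$ that can be nonzero are
$$\xi^0(i,b)=\ell_i(\xi)\pi^*(b)\ge0\qquad(i\text{ tied},\ b\in S_{-d}).$$
So $\xi^0$ lies in the closed cone of directions from $x^*$ to its best replies. The ESS property gives $\xi^0\cdot U\xi^0\le-c|\xi^0|^2$.

*Step 3: second-order growth.* As $\omega\le1$, we have $\sum_{a\ni i}\omega(a)\pi(p_x)(a)\le\sum_{a\ni i}p_x(a)$. Also $(1-r)\omega+r=\omega/v$. Thus (1) gives
$$\dot\ell_i\le\sum_{a\ni i}\frac{\omega(a)}{v(a)}\,x(a)\Big(\frac{u_x(a)}{u_x}-v(a)\Big).$$
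Hence $\ell=\sum_i\ell_i$ satisfies $\dot\ell\le q(\xi)+O(|\xi|^3)$, where
$$q(\xi)=\sum_{i\text{ tied}}\ \sum_{a\ni i}\frac{\omega(a)}{v(a)}\,\xi(a)\kappa_\xi(a).$$

Put $\kappa=\kappa_{\xi^0}$. By Step 2 and (6), $q(\xi^0)=\xi^0\cdot U\xi^0-\sum_S\xi^0\kappa$. Taking marginals in $L\xi^0=0$ shows that $x^*\kappa$ has zero marginals. Then (6) and (5) give, respectively,
$$\xi^0=\Pi\xi^0+\frac{1-r}{r}x^*\kappa,\qquad\sum_S(\Pi\xi^0)\kappa=0.$$
Consequently
$$q(\xi^0)=\xi^0\cdot U\xi^0-\frac{1-r}{r}\sum_Sx^*\kappa^2\le-c|\xi^0|^2.$$
Since $q$ is a quadratic form, $q(\xi)\le-c|\xi^0|^2+C_1|\xi^E|^2$ for some $C_1>0$.

*Step 4: a Lyapunov function.* Since $L$ is Hurwitz on $E$, there is a positive definite quadratic form $H$ on $E$ with $\frac d{dt}H(\xi^E)=-|\xi^E|^2+O(|\xi|^3)$. The function $\ell(\xi)+(C_1+1)H(\xi^E)$ vanishes at $x^*$ and is positive at all other states. Its derivative is at most $-c|\xi|^2$ near $x^*$. ∎

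## C Proof of Theorem 4

Let $y$ be the vector of marginals of $x$. Write $\pi(y)$ for $\pi(x)$, and put $e=x-\pi(y)$ and $\Psi(y)=u_{\pi(y)}$. For a trait $i\in A_d$ let
$$\gamma(i)=\sum_{b\in A_{-d}}\Big(\prod_{d'\ne d}y(b_{d'})\Big)u_{\pi(y)}(i,b)-\Psi(y),$$
and let $\Gamma=\sum_iy(i)\gamma(i)^2$, summed over all traits. Symmetry of $U$ gives $\dot\Psi=2\sum_i\gamma(i)\dot y(i)$. From (1) and (2), $\dot y(i)=O(y(i))$ and
$$\dot y(i)=\frac{y(i)\gamma(i)}\Psi+O\Big(y(i)|e|+\sum_{a\ni i}|e(a)|\Big),\tag{7}$$
$$\dot e=-e+\big[\pi(y+\dot y)-\pi(y)-\pi'(y)\dot y\big].\tag{8}$$
A state is stationary exactly when $e=0$ and $\Gamma=0$.

Substitute $y(i)=s_i^2$. Then $\Psi$ is analytic on a product of spheres, and its gradient has squared norm $16\Gamma$. In particular, its local maximisers give stationary states. It thus suffices to consider a stationary $x^*$. Let $\Psi^*$ be the value of $\Psi$ there.

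*Step 1: an increasing function.* Let $B$ be the set of traits with $\gamma(i)\ne0$ at $x^*$. These traits are absent at $x^*$, and $\sum_{i\in B}y(i)\le C\Gamma$ nearby. Let $e_B$ be the restriction of $e$ to types with a trait in $B$. By (7), as $x\to x^*$,
$$\dot\Psi\ge2\Gamma/\Psi-o(1)|e|-C_1|e_B|.$$

The bracket in (8) is $O(|\dot y|^2)=O(\Gamma+|e|^2)$. At a type containing $i\in B$, each of its terms has a factor $y(i)$ or $\dot y(i)$ and a further factor from $\dot y$. So it is $o(1)\Gamma$ there. Hence
$$\tfrac d{dt}|e|\le-|e|+C(\Gamma+|e|^2),\qquad\tfrac d{dt}|e_B|\le-|e_B|+o(1)\Gamma.$$
For small $\eta>0$, the function $W=\Psi-\Psi^*-\eta|e|-C_1|e_B|$ therefore satisfies
$$\dot W\ge c(\Gamma+|e|)\tag{9}$$
in a neighbourhood of $x^*$.

The gradient inequality of Łojasiewicz (1965) for analytic functions gives $\theta\in[\frac12,1)$ with $|\Psi-\Psi^*|^\theta\le C\sqrt\Gamma$ near $x^*$. So both $|W|^\theta$ and $|\dot x|$ are $O((\Gamma+|e|)^{1/2})$. By (9),
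$$\dot W\ge c|W|^{2\theta},\qquad\dot W\ge c|W|^\theta|\dot x|.\tag{10}$$

*Step 2: stability.* If $x^*$ is not a local maximiser, there are arbitrarily close states with $W>0$. By the first inequality in (10), their trajectories leave the neighbourhood. So $x^*$ is unstable.

If $x^*$ is a local maximiser, then $W\le0$ nearby. A nearby state with $W=0$ is itself a trait-independent local maximiser, hence stationary. While $W<0$, the second inequality in (10) bounds the length of a trajectory by $C|W(x^0)|^{1-\theta}$. So $x^*$ is Lyapunov stable and nearby trajectories converge. By the first inequality, their limits have $W=0$.

If the maximum is strict, each such limit is $x^*$. If it is not strict, other stationary states accumulate at $x^*$, which excludes asymptotic stability. ∎

## D Proof of Theorem 5

We use the Davis–Putnam–Robinson–Matiyasevich theorem (Davis, 1973) in the following form. There are fixed $k,\delta\ge1$ such that from any Turing machine one can compute an integer polynomial $P$, in $k$ variables and of degree at most $\delta$, that has a zero in positive integers exactly when the machine halts. Below, "zero" means a zero in positive integers.

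Scaling all payoffs does not change (1), so it suffices to construct games with positive rational payoffs.

### D.1 A System That Detects Zeros

For $X\in\mathbb R^n_+$ write $\varepsilon=\sum_gX_g$. Fix a polynomial map $G:\mathbb R^n\to\mathbb R^n$ and an integer $N$. A *$K$-approximate solution* is a $C^1$ curve $X(t)$ in $\mathbb R^n_+\setminus\{0\}$, starting with $\varepsilon<1/K$ and continued forever or until $\varepsilon=1/K$, such that
$$|\dot X-\lambda\,XG(X)|\le K\lambda\,\varepsilon^N$$
for some continuous $\lambda(t)\in[\varepsilon^K/K,K]$.

**Lemma 2.** *From $P$ one can compute $n$, $N\ge2$ and a polynomial map $G$ with rational coefficients and $G(0)=0$. The numbers $n,N$ and a bound on the degree of $G$ depend only on $k,\delta$. For every $K\ge1$ there is $\varepsilon_1\in(0,1/(2K))$ such that:*

1. *If $P$ has no zero, every $K$-approximate solution with $\varepsilon(0)\le\varepsilon_1$ satisfies $\varepsilon(t)\le2\varepsilon(0)$ and $\varepsilon(t)\to0$.*
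2. *If $P$ has a zero, there is a ray from the origin in $\mathbb R^n_+$ such that every $K$-approximate solution starting on it has $\varepsilon(t)>\varepsilon_1$ at some time.*

*Proof. Step 1: construction.* Let $n=2k+3$. Fix a simplex in $\mathbb C^{k+1}=\mathbb R^{n-1}$ with rational vertices whose interior contains the closed ball of radius $2$. Let $\alpha=(\alpha_0,\dots,\alpha_k)$ be the point with barycentric coordinates $X/\varepsilon$. Let $\chi\in[0,1]$ be the product of these coordinates. Define
$$m_l=|\alpha_l|^2,\qquad q_l=\frac{\alpha_l^2}{m_l+\varepsilon},\qquad h_j=\operatorname{Re}\frac{\bar q_jq_0}{1-q_0}=\sum_{\nu\ge1}\operatorname{Re}(\bar q_jq_0^\nu).$$
With the polynomial $\hat P(m)=m_0^\delta P(m_1/m_0,\dots,m_k/m_0)$, put
$$\Phi(\alpha,\varepsilon)=m_0^{2\delta}\Big(\sum_{j=1}^kh_j-k+\frac12\Big)-\hat P(m)^2.$$
Consider the system
$$\dot\alpha_l=\tfrac{\mathrm i}2\chi\,m_l\alpha_l,\qquad\dot\varepsilon=\varepsilon^{11}(\chi\Phi-\varepsilon).$$
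Because of the factor $\chi$, the derivative of each barycentric coordinate is a polynomial multiple of that coordinate. Multiply the system by
$$\tau=\varepsilon^\beta\,|m_0+\varepsilon-\alpha_0^2|^2\prod_{j=1}^k(m_j+\varepsilon)\ \ge\ \varepsilon^{\beta+k+2}.$$
For a large integer $\beta$, depending only on $k,\delta$, this clears all denominators. The result has the form $\dot X=XG(X)$ with $G$ polynomial and $G(0)=0$. Put $N=\beta+k+27$.

*Step 2: estimates.* Along a $K$-approximate solution use $\int\lambda\tau\,dt$ as the new time, again called $t$. Put $Z=\varepsilon^{-10}$. Then
$$\dot\alpha_l=\tfrac{\mathrm i}2\chi m_l\alpha_l+O(\varepsilon^{24}),\qquad\dot Z=-10(\chi\Phi-\varepsilon)+O(\varepsilon^{14}).\tag{11}$$
On a fixed ball about $0$ containing the simplex, $|q_l|\le1$ and $1-|q_0|\ge c\varepsilon$. Also $|\nabla_\alpha q_l|\le C/\varepsilon$ and $|\varepsilon\,\partial_\varepsilon q_l|\le1$. Hence
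$$|h_j|,|\Phi|\le C\varepsilon^{-1},\qquad|\nabla_\alpha\Phi|\le C\varepsilon^{-3},\qquad|\varepsilon\,\partial_\varepsilon\Phi|\le C\varepsilon^{-2}.\tag{12}$$
In particular, $|\frac d{dt}\log\varepsilon|\le C\varepsilon^9$. If the old time is unbounded, so is the new time: otherwise $\varepsilon$, and with it $\lambda\tau$, would be bounded away from zero.

Let $\psi_s$ multiply each $\alpha_l$ by $\exp(\mathrm im_ls/2)$. It rotates $q_l$ at angular speed $m_l$. Put $s(t)=\int_0^t\chi$. By (11), $\dot m_l=O(\varepsilon^{24})$. Integrating once more gives
$$|\alpha(t)-\psi_{s(t)}\alpha(0)|\le C\int_0^t(1+t-t')\,\varepsilon(t')^{24}\,dt'.\tag{13}$$

*Step 3: averaging when $P$ has no zero.* We claim that for small $\varepsilon$, $T=\varepsilon^{-4}$ and all $\alpha$ in the simplex,
$$\frac1T\int_0^T\Phi(\psi_s\alpha,\varepsilon)\,ds\le C\varepsilon^2.\tag{14}$$
If $m_0\le2\varepsilon^2$, then $\Phi\le Cm_0^2/\varepsilon\le C\varepsilon^3$ throughout. Otherwise, for each $j$ at most one integer $\nu_j\ge1$ satisfies $|\nu_jm_0-m_j|\le\varepsilon^2$. Call $j$ *resonant* if there is one.

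Every other term of the series for $h_j$ has average at most $2|q_0|^\nu/(T\varepsilon^2)$, and these bounds sum to at most $C\varepsilon$. So the average of $h_j$ is at most $1+C\varepsilon$ if $j$ is resonant, and at most $C\varepsilon$ otherwise.

If some $j$ is not resonant, the average of $\Phi$ is therefore nonpositive. If all are resonant, the first term of $\Phi$ has average at most $m_0^{2\delta}$. In that case $P(\nu_1,\dots,\nu_k)$ is a nonzero integer. As $\hat P^2$ is Lipschitz on bounded sets,
$$\hat P(m)^2\ge\hat P(m_0,\nu_1m_0,\dots,\nu_km_0)^2-C\varepsilon^2\ge m_0^{2\delta}-C\varepsilon^2.$$
This proves (14).

*Step 4: proof of part 1.* Let $\varepsilon_0=\varepsilon(0)$ be small. Let $t_1$ be the first time at which $s=\varepsilon_0^{-4}$ or $t=\varepsilon_0^{-7}$. Since $\chi\le1$, we have $t_1\ge\varepsilon_0^{-4}$.

For $t\le t_1$, as long as $\varepsilon$ is within a factor $2$ of $\varepsilon_0$, equations (11) and (12) give
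$$|\log(\varepsilon/\varepsilon_0)|\le C\varepsilon_0^{10}(s/\varepsilon_0+\varepsilon_0t)\le C\varepsilon_0^4.$$
So this bound holds on all of $[0,t_1]$. The right side of (13) is $O(\varepsilon_0^{10})$ there. By (12),
$$\int_0^{t_1}\chi\Phi\,dt=\int_0^{s(t_1)}\Phi(\psi_s\alpha(0),\varepsilon_0)\,ds+O(\varepsilon_0^2t_1)\le C\varepsilon_0^2t_1.$$
The last inequality follows from (14) if $s(t_1)=\varepsilon_0^{-4}$, and from $|\Phi|\le C/\varepsilon_0$ if $t_1=\varepsilon_0^{-7}$. Hence
$$Z(t_1)-Z(0)\ge t_1(5\varepsilon_0-C\varepsilon_0^2)\ge1.$$
Repeat the argument from $t_1$. Each round raises $Z$ by at least $1$, and within a round $\varepsilon$ at most doubles. This proves part 1.

*Step 5: proof of part 2.* Let $P(\nu_1,\dots,\nu_k)=0$. Let $\alpha^\circ$ be the positive real unit vector whose squared entries $m^\circ$ are proportional to $(1,\nu_1,\dots,\nu_k)$. The ray is $\{\alpha=\alpha^\circ\}$.

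The function $\Phi(\psi_s\alpha^\circ,\varepsilon)$ has period $T^\circ=2\pi/m_0^\circ$ in $s$. With $c_0=T^\circ(m_0^\circ)^{2\delta}$, its integral over a period is
$$c_0\Big(\sum_j|q_j||q_0|^{\nu_j}-k+\frac12\Big)\longrightarrow\frac{c_0}2\qquad(\varepsilon\to0).\tag{15}$$

Suppose that $\alpha(0)=\alpha^\circ$ and that $\varepsilon\le\varepsilon_1$ forever. Let $\chi_0>0$ be the minimum of $\chi$ on the ball of radius $2$, and put $T'=T^\circ/\chi_0$. We show by induction that, if $\varepsilon_1$ is small, the first times $t_i$ with $s(t_i)=iT^\circ$ exist and satisfy
$$t_{i+1}\le t_i+T',\qquad Z(t_{i+1})\le Z(t_i)-c_0.$$

Assume this for all indices below $i$. Over any interval of length $T'$, $\log\varepsilon$ changes by $O(\varepsilon^9)$. So for $t\in[t_i,t_i+T']$, the right side of (13) is at most
$$C\sum_{l\ge0}(1+l)\big(Z(t_i)+c_0l\big)^{-12/5}\le CZ(t_i)^{-2/5}=C\varepsilon(t_i)^4.$$
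The constants depend on neither $i$ nor $\varepsilon(0)$. Thus $|\alpha|\le2$ on this interval, which gives $t_{i+1}\le t_i+T'$.

By (12), $\Phi(\alpha,\varepsilon)=\Phi(\psi_s\alpha^\circ,\varepsilon(t_i))+O(\varepsilon(t_i))$ on the same interval. Now (11) and (15) give $Z(t_{i+1})-Z(t_i)=-5c_0+o(1)$ as $\varepsilon_1\to0$. This completes the induction, and contradicts $Z>0$. ∎

### D.2 Pure States: Proof of Part (a)

*Step 1: the game.* With $G,N$ from Lemma 2, define
$$H_g(X)=\varepsilon^{3N}G_g(X)(1+X_g+\dots+X_g^N).$$
Let $\mu$ bound the degrees of these polynomials, with $\mu$ depending only on $k,\delta$. Take $n_1=n\mu$ binary dimensions $d=(g,l)$, where $g\le n$ and $l\le\mu$.

For $y\in\mathbb R^{n_1}$ let $X_g$ be the mean of $y_{g1},\dots,y_{g\mu}$. Obtain $\hat H_g(y)$ from $H_g$ by replacing, in each monomial, every power $X_{g'}^j$ by $y_{g'1}\cdots y_{g'j}$. Put
$$s_{gl}(y)=X_g-y_{gl}+\hat H_g(y),\qquad u(a,b)=u_0+\sum_da_d\,s_d(b),$$
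with an integer $u_0$ large enough to make all payoffs positive. Each $s_d$ is affine in every single variable, and $s_d(0)=0$. So every type earns $u_0$ against $x^*$.

*Step 2: equations of motion.* Fix $r>0$; constants may depend on $r$. Let $y_d$ be the frequency of trait $1$ in dimension $d$. Let $\pi(y)$ be the corresponding product state, and put $e=x-\pi(y)$. The quantity $\varepsilon=\sum_gX_g$ is comparable to $|x-x^*|$, and $e=O(\varepsilon)$. We work where $\varepsilon$ is small.

Since $s_d$ is affine in each variable, its mean $\sigma_d$ under $x$ is $s_d(y)+O(|e|)=O(\varepsilon)$. Write $\phi(y_d)=y_d(1-y_d)$. We have the identities
$$p_x(a)-x(a)=\frac{x(a)}{u_x}\sum_d(a_d-y_d)\sigma_d,\qquad\pi(y)(a)(a_d-y_d)=\phi(y_d)\frac{\partial\pi(y)(a)}{\partial y_d}.$$
Together with (2), they give
$$u_x\dot y_d=\phi(y_d)s_d(y)+O(\varepsilon|e|)\tag{16}$$
and $p_x-x=\pi'(y)\dot y+O(\varepsilon|e|)$. Since $\pi(p_x)=\pi(y+\dot y)$, equation (1) gives
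$$\dot e=-re+O(\varepsilon|e|+|\dot y|^2).\tag{17}$$

*Step 3: the error.* Let $Y_g=\max_ly_{gl}$ and $R_g=Y_g-\min_ly_{gl}$. Put $\Theta=\sum_gR_g^2+|e|$. We have $X_g-y_{gl}\le-R_g/\mu$ at a maximising $l$, and $X_g-y_{gl}\ge0$ at a minimising $l$. The term $\hat H_g=O(\varepsilon^{3N})$ is common to the group. So (16) yields
$$\dot R_g\le-cY_gR_g+C\varepsilon^{3N}R_g+C\varepsilon|e|,\qquad|\dot y|\le C\Big(\sum_gY_gR_g+\varepsilon^{3N+1}+\varepsilon|e|\Big).$$
Use (17) and $R_g\le Y_g\le\mu\varepsilon$. For small $\varepsilon$ we obtain
$$\begin{aligned}\dot\Theta&\le-c\Big(\sum_gY_gR_g^2+|e|\Big)+C\varepsilon^{3N}\Theta+C\varepsilon^{6N+2}\\&\le-c\Theta^{3/2}+C\varepsilon^{3N}\Theta+C\varepsilon^{6N+2}.\end{aligned}\tag{18}$$

Next average (16) over group $g$. The mean of $\phi(y_{gl})(X_g-y_{gl})$ is $O(R_g^2)$, because $X_g-y_{gl}$ has mean zero. Replacing every $y_{g'l}$ by $X_{g'}$ changes $\phi(y_{gl})\hat H_g(y)$ by $O(\varepsilon^{3N}\Theta^{1/2})=O(\Theta+\varepsilon^{6N})$. Finally, $\phi(X_g)H_g=\varepsilon^{3N}X_gG_g\,(1-X_g^{N+1})$. Hence
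$$u_x\dot X=\varepsilon^{3N}XG(X)+O(\Theta+\varepsilon^{4N}).\tag{19}$$

*Step 4: stability.* Wherever $\Theta\ge\varepsilon^{4N}$, equations (18) and (19) give
$$\dot\Theta\le-c\Theta^{3/2},\qquad|\dot\varepsilon|\le C\Theta^{3/4},\qquad\big|\tfrac d{dt}\varepsilon^{4N}\big|\le C\varepsilon^{N-1}\Theta^{3/2}.$$
So, while $\varepsilon$ is small, a trajectory cannot leave the region $\mathcal R=\{\Theta\le\varepsilon^{4N}\}$. Outside $\mathcal R$, the quantity $\varepsilon+C'\Theta^{1/4}$ is nonincreasing for a large constant $C'$. Inside $\mathcal R$, equation (19) shows that $X$ is a $K$-approximate solution, with $\lambda=\varepsilon^{3N}/u_x$ and $K$ large.

Suppose that $P$ has no zero. A trajectory starting close to $x^*$ stays close while it is outside $\mathcal R$. If it never enters $\mathcal R$, then $\Theta\to0$, and so $\varepsilon\to0$. If it enters, part 1 of Lemma 2 applies. Thus $x^*$ is asymptotically stable.

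Suppose that $P$ has a zero. The trait-independent states with $y_{gl}=X_g$ and $X$ on the ray of Lemma 2 have $\Theta=0$, and they come arbitrarily close to $x^*$. By part 2, $x^*$ is unstable. ∎

### D.3 Mixed States: Proof of Part (b)

**Lemma 3.** *Let $f$ be a polynomial vector field on $\mathbb R^{n'}$ with rational coefficients, with $f(0)=0$ and $f'(0)$ invertible. Let $Q\ge2$. One can compute a polynomial map $Y:\mathbb R^{n'}\to\mathbb R^m$ with $Y(0)=0$ and a rational matrix $B$, where $m$ depends only on $n'$ and $Q$, such that*
$$Y'(z)f(z)=\big(1+Y(z)\big)\,BY(z)+O(|z|^{Q+1}).\tag{20}$$
*Moreover, $Y'(0)$ is injective, and its image has a $B$-invariant complement on which $(B+I)^2=0$.*

*Proof.* We work over $\mathbb Q$. Let $\mathcal P$ be the space of polynomials without constant term, modulo terms of degree above $Q$. Let $\mathcal P_2$ be the subspace without linear terms. The derivative $\mathcal Lp=\nabla p\cdot f$ acts on $\mathcal P$. Put $V=\mathcal L\mathcal P$, and define $\mathcal N(p)=\mathcal L\log(1+p)\in V$. As $f'(0)$ is invertible, $V\cap\mathcal P_2=\mathcal L\mathcal P_2$.

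Let $Y_1,\dots,Y_m$ list the images under $\mathcal L$ of all monomials of degrees $1$ to $Q$, together with the elements $\theta\cdot f$ for $\theta\in\{0,\dots,Q\}^{n'}$. They span $V$, and $Y'(0)$ is injective. Apply linear functionals $\varphi$ on $\mathcal P$ entrywise, and put
$$E=\{\varphi(Y):\varphi\in\mathcal P^*\},\qquad E_1=\{\varphi(Y):\varphi(\mathcal P_2)=0\}=\operatorname{im}Y'(0).$$
The vector $\varphi(Y)$ determines $\varphi$ on $V$. So $B\varphi(Y):=\varphi(\mathcal N(Y))$ defines a linear map $B:E\to\mathbb Q^m$. Any extension of it to $\mathbb Q^m$ satisfies $\mathcal N(Y)=BY$. Multiplying by $1+Y$ gives (20).

We claim that $w\in E$ and $Bw\in E$ imply $w\in E_1$. Write $w=\varphi(Y)$ and $Bw=\tilde\varphi(Y)$. The function
$$\theta\mapsto\varphi(\mathcal N(\theta\cdot f))-\tilde\varphi(\theta\cdot f)$$
is a polynomial of degree at most $Q$ that vanishes on $\{0,\dots,Q\}^{n'}$. So it is zero. Its coefficients of degree at least two give $\varphi(\mathcal Lf^\gamma)=0$ for all multi-indices with $2\le|\gamma|\le Q$.

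These products $f^\gamma$ span $\mathcal P_2$, since $f'(0)$ is invertible. Thus $\varphi$ vanishes on $V\cap\mathcal P_2$. It therefore agrees on $V$ with a functional that vanishes on $\mathcal P_2$, which proves the claim.

Let $w_1,\dots,w_j$ be a basis of a complement of $E_1$ in $E$. By the claim, the vectors $w_l'=Bw_l+w_l$ are independent modulo $E$. Extend them to a basis of a complement $E'$ of $E$, and define $B=-I$ on $E'$. Then $\operatorname{span}(w_l)\oplus E'$ is the required complement of $E_1$. ∎

*The game.* Apply Lemma 3 with $Q=2N$ to the field
$$f_g(z)=\Big(\mathrm i+\tfrac12G_g(|z_1|^2,\dots,|z_n|^2)\Big)z_g$$
on $\mathbb C^n=\mathbb R^{2n}$. Along small nonzero solutions of any equation
$$\dot z=f(z)+O(|z|^{2N+1}),\tag{21}$$
the vector $X=(|z_g|^2)_g$ is a $K$-approximate solution with $\lambda=1$, for some $K$. By Lemma 2, the origin of (21) is asymptotically stable if $P$ has no zero, and unstable otherwise.

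Put $n_2=m+1$, and label the support $S$ of $x^*$ by $0,\dots,m$. For $i,j\ge1$ let
$$u(i,j)=u_0+B_{ij},\qquad u(i,0)=u_0-\sum_jB_{ij}.$$
All other payoffs of types in $S$ equal $u_0$. Choose the integer $u_0$ so that all these payoffs are at least $2$. Types outside $S$ always earn $1$. Then $x^*$ is a Nash equilibrium, with $v<1$ off $S$.

On $\Delta(S)$ only one dimension varies, so $\pi(p_x)=p_x$. In the usual Lotka–Volterra coordinates $y_i=x(i)/x(0)-1$ (Hofbauer and Sigmund, 1998), equation (1) becomes
$$\dot y=\frac{x(0)}{u_x}(1+y)\,By$$
for every $r$. Multiply $F$ by $u_x/x(0)$, which does not affect local stability.

*Reduction to (21).* Let $x(z)\in\Delta(S)$ be the state with $y=Y(z)$. By (20), the linearisation at $x^*$ has eigenvalues $\pm\mathrm i$ on the image of $x'(0)$. By Lemmas 3 and 1, it is Hurwitz on an invariant complement. Write $x=x(z)+w$, with $w$ in that complement. By (20), at $w=0$ we have
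$$(\dot z,\dot w)=(f(z),0)+O(|z|^{2N+1}).$$

We use the centre manifold theorems (Carr, 1981, Chapter 1, Theorems 1–3). They apply to a smooth system whose linear part is block diagonal, with purely imaginary spectrum in $z$ and a Hurwitz block in $w$. If $\dot w=O(|z|^q)$ at $w=0$, with $q>1$, they give a locally invariant graph $w=h(z)=O(|z|^q)$. The equilibrium is asymptotically stable, or unstable, whenever it is so on this graph.

Here the equation on the graph has the form (21). If $P$ has no zero, apply these theorems on the hyperplane containing $\Delta(A)$: the state $x^*$ is asymptotically stable. If $P$ has a zero, apply them on the invariant face $\Delta(S)$, where $x^*$ is a relative interior point: the state $x^*$ is unstable. ∎
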